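\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{Split facets and complexes without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Goff, Klee, and Novik on
$(d-1)$-dimensional complexes whose missing faces have dimension at most $i$:
a join of boundaries of simplices minimizes the $f$-vector among those with
non-zero top homology, and the $h$-vector among those that are
2-Cohen--Macaulay. Both bounds are read off from one list of facets, each
split into two parts, and the cases of equality are settled by counting
vertices. The bound on the $h$-vector is obtained, more generally, for all
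Cohen--Macaulay complexes in this class that have non-zero top homology.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the lower bounds of Goff, Klee, and Novik
\cite[Theorem 3.1]{GKN} for complexes without large missing faces. We prove
their full statement, including the cases of equality, and weaken one of its
hypotheses.

A \emph{missing face} of a simplicial complex is an inclusion-minimal set of
vertices that is not a face. If all missing faces are small, then a complex
needs many faces to support a top-dimensional cycle. For \emph{flag} complexes,
whose missing faces all have two elements, the extremal example is the boundary
of the cross-polytope. Meshulam \cite{Mesh} showed that it has the smallest
$f$-vector when the top homology is non-zero, and Athanasiadis \cite{Ath} that
it has the smallest $h$-vector in the 2-Cohen--Macaulay case. Nevo \cite{Nevo}
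allowed missing faces of dimension up to $i$ and proposed a sphere $S(i,d-1)$
as the minimizer. That it is the minimizer in both senses is the theorem
of \cite{GKN}.

The proof in \cite{GKN} consists of three inductions. The one for the
$f$-vector starts by pruning the complex with the Mayer--Vietoris sequence. The
one for equality identifies a link and lifts its missing faces. The one for the
$h$-vector uses four outside results: Stanley's bound $h_j\geq 1$, the
monotonicity of $h$-vectors of Cohen--Macaulay complexes, a link--antistar
recursion, and Baclawski's theorem on links of 2-Cohen--Macaulay complexes.

We replace the three inductions by one lemma about finite sets,
Lemma~\ref{list}. It produces facets $A_k\sqcup B_k$ of a suitable subcomplex
such that $A_l\cup B_k$ is not a face of that subcomplex when $k<l$. The
intervals from $A_k$ to $A_k\cup B_k$ are then disjoint, which bounds the
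$f$-vector. The monomials of the sets $A_k$ are linearly independent in an
Artinian reduction of the face ring, which bounds the $h$-vector. Equality
needs no induction. The only result quoted is the classical description of the
$h$-vector of a Cohen--Macaulay complex as a Hilbert function, on which the
first two outside results above already rest.

Two ideas are retained from \cite{GKN}: branching over the maximal proper
subsets of a missing face, which extends the argument of \cite{Ath}, and an
elementary polynomial inequality, reproved here as Lemma~\ref{poly}. Our
intervals imitate those of a shelling, and the triangular condition on pairs of
sets is of the kind used in the skew Bollob\'as theorem \cite{Fr}. For flag
complexes, face numbers have been bounded using the absence of free
codimension-one faces in \cite[Proposition 2.2]{Ath} and \cite{CKV}.

Section 2 fixes notation and records two standard facts. Section 3 contains the
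theorem, its proof, and some remarks. The results of \cite{GKN} on skeletons
and on balanced complexes are separate from this theorem and are not
treated here.

\section{Preliminaries}

Our terminology follows \cite{St96}. Let $\Delta$ be a simplicial complex of
dimension $d-1$ with vertex set $[n]=\{1,\ldots,n\}$, and let $f_j(\Delta)$ be
the number of its faces with $j+1$ elements. Its \emph{$f$-polynomial} and
\emph{$h$-numbers} are given by
\begin{equation}\label{fh}
f(\Delta,x):=\sum_{j=0}^d f_{j-1}(\Delta)\,x^j
=\sum_{j=0}^d h_j(\Delta)\,x^j(1+x)^{d-j}.
\end{equation}
Thus $h_1=n-d$, and $h_{j+1}-f_j$ depends only on $d,f_0,\ldots,f_{j-1}$. The
polynomial $h(\Delta,x):=\sum_j h_j(\Delta)x^j$ is multiplicative under the
join $\ast$. For the boundary $\partial\sigma^s$ of the $s$-simplex it equals
$$p_s:=1+x+\cdots+x^s.$$
Polynomials are always compared coefficient by coefficient.

A subcomplex $\Sigma$ of $\Delta$ must contain $\emptyset$, but may omit
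vertices. The \emph{star} $\st_\Sigma H$ of a face $H\in\Sigma$ consists of all
$T$ with $T\cup H\in\Sigma$, and the \emph{link} $\lk_\Sigma H$ consists of
those among them that are disjoint from $H$. We abbreviate $H\cup\{v\}$ and
$H\setminus\{v\}$ to $H+v$ and $H-v$, and write $\Delta-v$ for the subcomplex
of faces that avoid $v$.

Let $\field$ be a field or $\Z$. The complex $\Delta$ is \emph{Cohen--Macaulay}
(CM) over $\field$ if, for every face $H$, the reduced homology of
$\lk_\Delta H$ over $\field$ vanishes in degrees below $d-1-|H|$. It is
\emph{2-CM} if, in addition, every $\Delta-v$ is CM of dimension $d-1$. By
\emph{top homology} we mean $\tilde H_{d-1}(\Delta;\field)$, which is just the
module of $(d-1)$-cycles. The following fact is well known.

\begin{lemma}\label{2CM}
A 2-CM complex has non-zero top homology.
\end{lemma}

\begin{proof}
The link of a $d$-element face is $\{\emptyset\}$, which carries a non-zero
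$(-1)$-cycle. Remove the vertices of this face one at a time. A non-zero
$(d-2-|H|)$-cycle $z$ of $\lk_\Delta(H+v)$ bounds a chain $c$ of
$\lk_{\Delta-v}H$, because $\Delta-v$ is CM of dimension $d-1$. Then
$v\ast z-c$ is a non-zero $(d-1-|H|)$-cycle of $\lk_\Delta H$. At the last step
$H=\emptyset$.
\end{proof}

For $H\subseteq[n]$ put $y_H:=\prod_{v\in H}y_v$. The \emph{face ring} of
$\Delta$ is $\field[\Delta]:=\field[y_1,\ldots,y_n]/(y_H: H\notin\Delta)$. Over
an infinite field we can choose linear forms $\theta_1,\ldots,\theta_d$ such
that all $d\times d$ minors of their coefficient matrix are non-zero. The
result we quote is due to Reisner and Stanley; see
\cite[Sections II.3--II.4 and Lemma III.2.4]{St96}.

\begin{theorem}\label{RS}
Let $\Delta$ be CM over an infinite field $\field$, and let
$\theta_1,\ldots,\theta_d$ be as above. Then the graded algebra
$R:=\field[\Delta]/(\theta_1,\ldots,\theta_d)$ satisfies
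$\dim_\field R_j=h_j(\Delta)$ for $0\leq j\leq d$.
\end{theorem}

\section{Counting with split facets}

Fix positive integers $i$ and $d$, and let $d=qi+r$ with $1\leq r\leq i$.
Nevo's sphere is
$$S=S(i,d-1):=(\partial\sigma^i)^{\ast q}\ast\partial\sigma^r.$$
It has $d+q+1$ vertices, and its missing faces partition them into $q$ sets of
size $i+1$ and one set of size $r+1$. In particular, any $r$ vertices of $S$
form a face. This section proves the following.

\begin{theorem}\label{main}
Let $\field$ be a field or $\Z$. Let $\Delta$ be a $(d-1)$-dimensional complex
that has non-zero top homology over $\field$ and whose missing faces all have
dimension at most $i$.
\begin{enumerate}
\item We have $f_j(\Delta)\geq f_j(S)$ for all $j$. If $f_0(\Delta)=f_0(S)$,
and either $i$ divides $d$ or $f_r(\Delta)=f_r(S)$, then $\Delta\cong S$.
\item Suppose that $\Delta$ is also CM over $\field$. Then
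$h_j(\Delta)\geq h_j(S)$ for all $j$. If $h_1(\Delta)=h_1(S)$, and either $i$
divides $d$ or $h_{r+1}(\Delta)=h_{r+1}(S)$, then $\Delta\cong S$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.1]{GKN}, except that Part 2 is stated there for 2-CM
complexes. By Lemma~\ref{2CM}, those satisfy our hypotheses.

We start with the numerical inequality. For $e=ai+b\geq0$ with $0\leq b<i$, put
$P_e:=p_i^{\,a}p_b$. Then $P_0=1$ and $P_d=h(S,x)$.

\begin{lemma}\label{poly}
If $1\leq s\leq\min\{i,e\}$, then $p_sP_{e-s}\geq P_e$.
\end{lemma}

\begin{proof}
The left side is a product of polynomials $p_t$ whose indices are at most $i$
and sum to $e$. While two factors have indices $1\leq t\leq u<i$, change these
to $t-1$ and $u+1$. No coefficient increases, since
$p_tp_u-p_{t-1}p_{u+1}=x^t+\cdots+x^u$, and the process ends at $P_e$.
\end{proof}

From now on $\Delta$ is as in Theorem~\ref{main}. Call a subcomplex
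$\Sigma\subseteq\Delta$ \emph{wide} if
$$\st_\Sigma H \text{ has more than $d$ vertices whenever }
H\in\Sigma \text{ and } |H|<d.$$
In a wide subcomplex every facet $F$ has $d$ elements, and for each $v\in F$
there is a vertex $w\notin F$ with $F-v+w\in\Sigma$. Nothing is assumed about
the missing faces of $\Sigma$ itself.

\begin{lemma}\label{list}
For every wide subcomplex $\Sigma$ there is a list
$(A_1,B_1),\ldots,(A_m,B_m)$ of pairs of disjoint sets such that
\begin{enumerate}
\item[(a)] $A_k\cup B_k$ is a facet of $\Sigma$ for all $k$;
\item[(b)] $A_l\cup B_k\notin\Sigma$ for all $k<l$;
\item[(c)] $\sum_k x^{|A_k|}\geq P_d$.
\end{enumerate}
\end{lemma}

For the boundary of the triangle $abc$, the list to keep in mind is
$(\emptyset,bc)$, $(a,c)$, $(ab,\emptyset)$.

\begin{proof}
We construct such a list for every link $L=\lk_\Sigma H$, with $P_e$ in place
of $P_d$, by induction on $e=d-|H|$. For $e=0$ take the single pair
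$(\emptyset,\emptyset)$.

Let $e>0$. The vertex set of $\st_\Sigma H$ is too large to be a face of
$\Delta$, so it contains a missing face $M$ of $\Delta$. The set $M\setminus H$
consists of vertices of $L$ and is not a face of $L$. Hence it contains a
missing face $G=\{v_0,\ldots,v_s\}$ of $L$, and $1\leq s\leq\min\{i,e\}$.

For $0\leq j\leq s$, the complex $L_j:=\lk_L(G-v_j)=\lk_\Sigma(H\cup(G-v_j))$
contains no vertex of $G$, and by induction it has a list. Replace each pair
$(A,B)$ of that list by
$$\bigl(A\cup\{v_0,\ldots,v_{j-1}\},\ B\cup\{v_{j+1},\ldots,v_s\}\bigr),$$
and call the result block $j$. Concatenate blocks $0,1,\ldots,s$ in this order.

Within block $j$, each union in (a) or (b) has gained exactly $G-v_j$, so these
conditions pass from $L_j$ to $L$. If the $k$th pair is in block $j$ and the
$l$th pair is in a later block, then $A_l\supseteq\{v_0,\ldots,v_j\}$ and
$B_k\supseteq\{v_{j+1},\ldots,v_s\}$. So $A_l\cup B_k$ contains $G$ and is not
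in $L$. Finally,
$\sum_k x^{|A_k|}\geq\sum_{j=0}^s x^jP_{e-s}\geq P_e$ by Lemma~\ref{poly}.
\end{proof}

The two inequalities come from two choices of $\Sigma$.

\begin{proof}[Proof of the inequality in Part 1]
Let $\Sigma$ be generated by the faces in the support of a non-zero
$(d-1)$-cycle. A face $H\in\Sigma$ with $|H|<d$ lies in a $(d-1)$-element face
of $\Sigma$. The latter lies in at least two facets of $\Sigma$, as it cancels
in the boundary of the cycle. So $\Sigma$ is wide.

Take a list from Lemma~\ref{list}. The intervals
$\{T: A_k\subseteq T\subseteq A_k\cup B_k\}$ are pairwise disjoint. Indeed, if
the $k$th and $l$th had a common member with $k<l$, then
$A_l\cup B_k\subseteq A_k\cup B_k\in\Sigma$, contrary to (b). Counting the
faces in these intervals and using (c) and (\ref{fh}), we get
\begin{equation}\label{fbound}
f(\Delta,x)\geq f(\Sigma,x)\geq\sum_k x^{|A_k|}(1+x)^{d-|A_k|}\geq f(S,x),
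\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of the inequality in Part 2]
Passing from $\Z$ to $\mathbb{Q}$, or from a field to an extension, preserves
the hypotheses. So let $\field$ be an infinite field, and let $R$ be as in
Theorem~\ref{RS}. Since $\Delta$ has reduced homology only in degree $d-1$,
$$\dim R_d=h_d(\Delta)=(-1)^{d-1}\tilde\chi(\Delta)
=\dim\tilde H_{d-1}(\Delta;\field)>0.$$
Therefore
$$\Sigma:=\{H\subseteq[n] \ :\ |H|\leq d,\ \ y_HR_{d-|H|}\neq0\}$$
contains $\emptyset$. It is closed under taking subsets and is contained in
$\Delta$.

To see that $\Sigma$ is wide, suppose that $H\in\Sigma$, $|H|<d$, and all
vertices of $\st_\Sigma H$ lie in a $d$-element set $K\subseteq[n]$. The
equations $\theta_1=\cdots=\theta_d=0$ can be solved for the variables indexed
by $K$, so the other variables span $R_1$. Hence
$$y_HR_{d-|H|}=\sum_{w\notin K}y_{H+w}R_{d-|H|-1}=0,$$
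a contradiction.

Take a list from Lemma~\ref{list} and fix $j$. Suppose that
$\sum_{|A_l|=j}c_l\,y_{A_l}=0$ is a non-trivial linear relation in $R_j$. Let
$k$ be the least index with $c_k\neq0$, and multiply the relation by $y_{B_k}$.
Each term with $l>k$ becomes a multiple of $y_{A_l\cup B_k}$ of degree $d$, and
so vanishes by (b). This leaves $c_k\,y_{A_k\cup B_k}=0$, contrary to (a). Thus
the $y_{A_l}$ with $|A_l|=j$ are linearly independent, and (c) gives
$h_j(\Delta)=\dim R_j\geq h_j(S)$.
\end{proof}

\begin{proof}[Proof of the statements on equality]
In both parts the hypothesis gives $n=d+q+1$. We first check that some
$(r+1)$-element set $M_0\subseteq[n]$ is not a face of $\Delta$. Suppose
otherwise. Then $r<d$. Also $r<i$, because $n>d$ forces $\Delta$ to have a
missing face; thus $i$ does not divide $d$. Moreover $f_j(\Delta)=f_j(S)$ for
$j<r$, and hence
$$h_{r+1}(\Delta)-h_{r+1}(S)=f_r(\Delta)-f_r(S)>0.$$
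This contradicts the hypothesis of either part.

Let $\Sigma$ be the wide subcomplex from Part 1. By (\ref{fbound}) it contains
all $r$-element subsets of $[n]$. Pick $w_0\in M_0$ and a facet $F$ of $\Sigma$
containing $M_0-w_0$. Then $w_0\notin F$. Let $w_1,\ldots,w_q$ be the other
vertices outside $F$. For $1\leq t\leq q$ choose a missing face $M_t$ of
$\Delta$ inside the $(d+1)$-element set $F+w_t$. Now each of $M_0,\ldots,M_q$
is a non-face of $\Delta$ with $w_t\in M_t\subseteq F+w_t$.

For every $v\in F$, one of the sets $F-v+w_t$ is a face, which forces
$v\in M_t$. So $M_0,\ldots,M_q$ cover $[n]$, and
$$n\leq\sum_{t=0}^q|M_t|\leq(r+1)+q(i+1)=n.$$
Hence these non-faces partition $[n]$ and have sizes $r+1,i+1,\ldots,i+1$. This
means that $\Delta$ is contained in a copy of $S$, and by (\ref{fbound}) it is
the whole copy.
\end{proof}

We end with three remarks.

\smallskip\noindent{\bf 1.} In Part 1, homology served only to supply a wide
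subcomplex. So Part 1, with its equality statement, remains true if the
homological hypothesis is replaced by the existence of a pure
$(d-1)$-dimensional subcomplex in which every $(d-2)$-dimensional face lies in
at least two facets.

\smallskip\noindent{\bf 2.} The hypothesis of Part 2 is strictly weaker than
being 2-CM. A 4-cycle with a pendant edge is flag and CM and has non-zero top
homology, but it has a cut vertex.

\smallskip\noindent{\bf 3.} The inequality of Part 2 is related to the
Eisenbud--Green--Harris conjecture. That conjecture predicts that $R$ has the
Hilbert function of a monomial algebra in which the $(i+1)$st power of every
variable vanishes. One could then count the divisors of a non-zero monomial of
degree $d$. In this way the inequality, under our weaker hypothesis, can also
be deduced for $i=1$ from the work of Caviglia, Constantinescu, and Varbaro
\cite{CCV}, and in characteristic zero from the proof of the conjecture
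announced in \cite{OAI}. Neither result is used above.

\end{document}
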